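\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newcommand{\ID}{{\mathbb D}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On the powered Bohr sum for large radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p<2$, let $M_p(r)$ be the supremum of $\sum|a_k|^pr^k$ over all analytic functions $\sum a_kz^k$ bounded by $1$ in the unit disk. Kayumov and Ponnusamy determined $M_p(r)$ for $r\le 2^{p/2-1}$ and bounded it by $U_p(r)=(1-r^{2/(2-p)})^{p/2-1}$ for larger $r$. We prove that $M_p(r)/U_p(r)=1-O((1-r)^{2/3-\eps})$. For $p=1$ this replaces the unbounded error term of Bombieri and Bourgain by $O((1-r)^{1/6-\eps})$ and answers a question of Kayumov and Ponnusamy. We also show that automorphisms of the disk remain extremal beyond $r=2^{p/2-1}$. In particular, Bombieri's formula for $M_1(r)$ holds up to $r=3/4$.
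\end{abstract}

\maketitle

\section{Preliminaries and Main Results}

Let $\cB$ be the set of functions $f(z)=\sum_{k\ge0}a_kz^k$ which are analytic in the unit disk $\ID$ and satisfy $|f|\le1$ there. By Bohr's theorem \cite{Bohr}, $\sum|a_k|r^k\le1$ for $f\in\cB$ and $r\le1/3$, and $1/3$ cannot be increased. See \cite{AAP} for a survey and \cite{Brevig} for a recent proof. We are interested in how large such sums become when $r$ is larger. Following Djakov and Ramanujan \cite{DR}, for $0<p<2$ and $0\le r<1$ we put
$$M_p^f(r)=\sum_{k=0}^\infty|a_k|^pr^k,\qquad M_p(r)=\sup_{f\in\cB}M_p^f(r).$$
The supremum is attained, because $\cB$ is compact. Automorphisms of $\ID$ give the lower bound $A_p(r)$ for $M_p(r)$, and H\"older's inequality gives the upper bound $U_p(r)$, where
$$A_p(r)=\max_{0\le a\le1}\left[a^p+\frac{r(1-a^2)^p}{1-ra^p}\right],\qquad U_p(r)=\bigl(1-r^{2/(2-p)}\bigr)^{p/2-1}.$$
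The closest earlier results are the following.

\begin{Thm}[{\cite[Theorem 1]{KP}}]\label{thA}
We have $M_p(r)=A_p(r)$ for $0\le r\le2^{p/2-1}$, and $M_p(r)<U_p(r)$ for $2^{p/2-1}<r<1$.
\end{Thm}

For $p=1$ the two assertions are due to Bombieri \cite{Bom} and to Bombieri and Bourgain \cite{BB}, respectively.

\begin{Thm}[\cite{BB}]\label{thB}
For every $\eps>0$, as $r\to1^-$,
$$M_1(r)=\frac1{\sqrt{1-r^2}}-O\Bigl(\Bigl(\log\frac1{1-r}\Bigr)^{3/2+\eps}\Bigr).$$
\end{Thm}

From Theorem \ref{thB}, Kayumov and Ponnusamy deduced that for $1<p<2$ the difference $U_p(r)-M_p(r)$ is $O((1-r)^{(p-1)/2})$ up to a logarithmic factor, and so tends to zero. They left the classical case open.

\begin{prob}[{\cite[Section 1]{KP}}]\label{pr1}
Does $U_1(r)-M_1(r)$ tend to $0$ as $r\to1^-$?
\end{prob}

In terms of the relative error $1-M_p/U_p$, these estimates have the exponent $1/2$. Our main result raises it to $2/3$.

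\begin{thm}\label{th1}
Let $0<p<2$ and $\eps>0$. There are positive constants $c=c(p)$ and $C=C(p,\eps)$ such that, for $0<r<1$ and $d=r^{2/(2-p)}/(1-r^{2/(2-p)})$,
$$c\,\dist(d,\IZ)^2(1-r)^2\le1-\frac{M_p(r)}{U_p(r)}\le C(1-r)^{2/3-\eps}.$$
\end{thm}

This solves Problem \ref{pr1} affirmatively, with a power saving.

\begin{cor}\label{cor1}
We have $U_p(r)-M_p(r)=O((1-r)^{p/2-1/3-\eps})$. Hence this difference tends to zero as $r\to1^-$ whenever $2/3<p<2$, and
$$M_1(r)=\frac1{\sqrt{1-r^2}}-O\bigl((1-r)^{1/6-\eps}\bigr).$$
\end{cor}

The exact value of $M_1(r)$ for $r>1/\sqrt2$ is listed as an open problem in \cite{Kh}. Although $2^{p/2-1}$ is the point where the graphs of $A_p$ and $U_p$ touch, the formula of Theorem \ref{thA} does not stop there.

\begin{thm}\label{th2}
For every $p\in(0,2)$ there is $r_p^*>2^{p/2-1}$ such that $M_p(r)=A_p(r)$ for $0\le r\le r_p^*$. One can take $r_1^*=3/4$.
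\end{thm}

\begin{cor}\label{cor2}
The formula
$$M_1(r)=\frac{3-\sqrt{8(1-r^2)}}{r}$$
holds for $1/3\le r\le3/4$. It fails for $r=6/7$.
\end{cor}

Two ingredients of the proofs come from \cite{BB}: the use of series with geometrically decreasing coefficients and almost constant modulus, and the study of the degree of an extremal Blaschke product. Starting from a quadratic phase, as in \cite{New}, and correcting it afterwards is familiar from the work of K\"orner \cite{Ko}, Kahane \cite{Ka}, and Bombieri and Bourgain \cite{BB2} on flat polynomials. The new step is a correction that is made alternately on the coefficients and on the boundary values.

Theorem \ref{th1} is proved in Section \ref{s2} and Theorem \ref{th2} in Section \ref{s3}. We do not determine the optimal exponent in Theorem \ref{th1}; see Section \ref{s4}.

\section{Proofs of Theorem \ref{th1} and its corollary}\label{s2}

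We write $\|\cdot\|$ for $L^2$ norms, with normalized measure on the unit circle. For $0<\lambda<1$ put $w_k=\sqrt{1-\lambda^2}\,\lambda^k$ and
$$\Delta(\lambda)=1-\frac{M_1(\lambda)}{U_1(\lambda)}=1-\sup_{f\in\cB}\sum|a_k|w_k .$$
Let $\mathcal F_\lambda$ be the set of series $F=\sum_{k\ge0}\zeta_kw_kz^k$ with $|\zeta_k|=1$. They satisfy $\|F\|=1$. We say that $F$ is \emph{aligned} with $f$ if $a_k=\zeta_k|a_k|$ for all $k$. In that case $\langle f,F\rangle=\sum|a_k|w_k$.

\begin{lem}\label{l1}
Let $\lambda=r^{1/(2-p)}$ and $f\in\cB$. With constants depending only on $p$,
$$1-\frac{M_p^f(r)}{U_p(r)}\asymp1-\|f\|^2+\sum(|a_k|-w_k)^2 .$$
Consequently $1-M_p(r)/U_p(r)\asymp\Delta(\lambda)$.
\end{lem}

\begin{proof}
The left side equals $1-\sum|a_k|^pw_k^{2-p}$, which is
$$\tfrac p2(1-\|f\|^2)+\sum w_k^2\,\phi(|a_k|/w_k),\qquad \phi(x)=\tfrac p2x^2+1-\tfrac p2-x^p .$$
The function $\phi$ is positive on $[0,\infty)$ except for a double zero at $1$, and it grows like $x^2$. Hence $\phi(x)\asymp(x-1)^2$. For the last assertion, compare with the case $p=1$.
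\end{proof}

\begin{lem}\label{l2}
If some $F\in\mathcal F_\lambda$ satisfies $\||F|-1\|\le\eta$, where $0<\eta\le1/2$, then $\Delta(\lambda)\le C\eta^2\log(1/\eta)$ with $C$ absolute.
\end{lem}

\begin{proof}
Considering $x\ge1/2$ and $0\le x<1/2$ separately, we see that
$$\log\max(x,\eta^2)\ge\tfrac12(x^2-1)-C(x-1)^2\log(1/\eta).$$
The mean of $\log|F+c|$ over $|c|=\eta^2$ is $\log\max(|F|,\eta^2)$. Since $\|F\|=1$, there is such a $c$ with $\int\log|F+c|\ge-C\eta^2\log(1/\eta)$. Write $F+c=BO$ with $B$ inner, $O$ outer and $O(0)>0$. Then
$$1-\Delta(\lambda)\ge|\langle F,B\rangle|\ge O(0)-\eta^2=\exp\Bigl(\int\log|F+c|\Bigr)-\eta^2 .\qedhere$$
\end{proof}

We shall obtain $F$ from a continuous problem. By Plancherel's theorem,
$$\cM v(t)=\frac1{\sqrt{2\pi}}\int_0^\infty v(q)e^{iq^2/2}q^{-1/2-it}\,dq$$
defines a unitary operator from $L^2(0,\infty)$ onto $L^2(\IR)$. For a large number $X$, put $\rho(q)=(q/X)^{1/2}\mathbf 1_{[0,X]}(q)$.

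\begin{lem}\label{l3}
For every $\eps>0$ and all large $X$ there is $v\in L^2(0,\infty)$ with
$$\bigl\||v|-\rho\bigr\|^2+\bigl\||\cM v|-(2X)^{-1/2}\mathbf 1_{[0,X^2]}\bigr\|^2\le C_\eps X^{-1/3+\eps}.$$
\end{lem}

\begin{proof}
For $s>0$ let
$$Tv(s)=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_0^\infty v(q)\Bigl(\frac sq\Bigr)^{1/2}e^{i\phi_s(q)}dq,\qquad\phi_s(q)=\frac{q^2-s^2}2-s^2\log\frac qs .$$
Then $|Tv(s)|=\sqrt{2s}\,|\cM v(s^2)|$. Thus we need $|v|$ and $|Tv|$ to be close to $\rho$, and $\cM v$ to be close to $0$ on $t<0$.

The idea is as follows. A smoothed version of $\rho$ is almost fixed by $T$, but smoothing removes mass near $X$ from both $v$ and $Tv$. We restore this mass with rapidly oscillating terms. Such a term in $v$ shows up in $Tv$ at a place where $Tv$ is positive. It is harmless there to first order if we make it purely imaginary. Doing so creates a new term in $v$, further from $X$, which we treat in the same way. We continue for about $X^{1/3}$ steps with decreasing weights.

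Fix a small $\eps$ and put
$$L=X^\eps,\qquad J=X^{1/3},\qquad R=J^2,\qquad I=[X-L,X].$$
Constants in $\lesssim$ and $O(\cdot)$ may depend on $\eps$ and on orders of derivatives. We write $a\lessapprox b$ if $a\lesssim L^Cb$ with $C$ absolute. A function $e$ is \emph{small} if $\|e\|^2\lessapprox1/J$. A quantity is \emph{negligible} if it is $O(X^{-A})$ for every $A$. Since $\eps$ is arbitrary, it suffices to make the errors in the lemma small.

We use two standard facts about integrals $\int\cA e^{i\Phi}$ over an interval \cite[Chapter VIII]{Stein}.
\begin{itemize}
\item[(V)] Let $V=\sup|\cA|+\int|\cA'|$. The integral is $O(V\Lambda^{-1/2})$ if $|\Phi''|\ge\Lambda$. It is $O(V\Lambda^{-1})$ if $\Phi'$ is monotone and $|\Phi'|\ge\Lambda$.
\item[(N)] Let $\cA$ be smooth and supported in an interval of length at most $X$, with $|\cA^{(k)}|\lesssim XL^k$. Suppose that on its support $|\Phi'|\gtrsim L^2$ and $|\Phi^{(k)}|\lesssim|\Phi'|$ for $k\ge2$. Then the integral is negligible, since each integration by parts gains a factor $1/L$.
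\end{itemize}

\medskip\noindent\emph{Step 1. The main term.} Let
$$\chi_0(z)=\frac1{1+\zeta},\quad\zeta=\exp\frac{z-X+L/2}{\sqrt L},\qquad v_0(q)=(q/X)^{1/2}\chi_0(q).$$
If $|\im z|\le\sqrt L$, then $2\re\zeta\ge|\zeta|$. Hence $1-|\chi_0|^2\ge|\zeta|/|1+\zeta|^2=\sqrt L\,|\chi_0'|$ in this strip. For real $s$, let $\chi_1(s)$ be the average of $\chi_0(s+e^{i\pi/4}\tau)$ over $|\tau|\le\sqrt L$ with the weight $e^{-\tau^2}$. On the real line we then have
\begin{equation}\label{e1}
|\chi_\nu|<1,\qquad|\chi_\nu'|\le1-|\chi_\nu|\qquad(\nu=0,1).
\end{equation}
Moreover, $1-\chi_\nu$ is negligible to the left of $I$, and $\chi_\nu$ is negligible and decays exponentially to the right of $I$.

Let $L\le s\le3X$ and $b=\sqrt{L/2}$. In $\int_0^\infty\chi_0e^{i\phi_s}dq$, move the path to the polygon through $0$, $s-b-ib$, $s+b+ib$ and $\infty+ib$. For $q=x+iy$ we have $|e^{i\phi_s(q)}|=\exp(-xy+s^2\arg q)$. On the first side $\arg q\le-b/s$, so this is at most $e^{-b^2}$. On the third side it is at most $e^{-b(x-s)}$. On the middle side $i\phi_s(s+e^{i\pi/4}\tau)=-\tau^2+O(|\tau|^3/s)$. Therefore
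$$Tv_0(s)=(s/X)^{1/2}\bigl(\chi_1(s)+O(1/s)\bigr),\qquad L\le s\le3X .$$

It remains to consider $t\in D=(-\infty,L^2]\cup[9X^2,\infty)$. Write
$$\cM v_0(t)=\frac1{\sqrt{2\pi X}}\int_0^\infty e_y(t)|\chi_0'(y)|\,dy,\qquad e_y(t)=\int_0^ye^{i(q^2/2-t\log q)}dq .$$
For $y\le2X$, (V) gives $|e_y(t)|\lesssim1$ for $t\ge0$, $|e_y(t)|\lesssim X/t$ for $t\ge9X^2$, and $|e_y(t)|\lesssim\min(1,|t|^{-1/2},X/|t|)$ for $t<0$. Hence $\|e_y\|_{L^2(D)}\lesssim L$. The values $y>2X$ contribute a negligible amount, because $\|e_y\|=\sqrt\pi\,y$. So $\cM v_0$ is small on $D$.

Let $\rho_\nu$ equal $\chi_\nu$ on $I$ and $\rho$ elsewhere. We have shown that
\begin{equation}\label{e2}
v_0-\rho_0,\qquad Tv_0-\rho_1,\qquad\mathbf 1_{t<0}\,\cM v_0\qquad\text{are small.}
\end{equation}

\medskip\noindent\emph{Step 2. Restoring the modulus on $I$.} For $-L\le x\le0$ put $\psi(x)=Rx+J(x+L)^2/2$ and $\sigma=e^{i\alpha+i\psi(x)}$, where $\alpha\in\IR$ will be chosen below. With $\chi_\nu=\chi_\nu(X+x)$, define
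$$g_\nu(X+x)=\frac{\chi_\nu+\sigma}{1+\overline{\chi_\nu}\sigma}-\chi_\nu=\sum_{n\ge1}e^{in\alpha}u_{\nu,n}(x),$$
where $u_{\nu,n}=(1-|\chi_\nu|^2)(-\overline{\chi_\nu})^{n-1}e^{in\psi}$. Extend these functions by zero. Then
\begin{equation}\label{e3}
|\chi_\nu+g_\nu|=1\quad\text{on }I .
\end{equation}
By \eqref{e1}, the factor in front of $e^{in\psi}$ and its derivative are $O(1/n)$. Also $R\le\psi'\le R+JL$ and $\psi''=J$. So (V) shows that the unitary Fourier transforms satisfy
$$|\hat u_{\nu,n}^{(k)}(\omega)|\lesssim L^{k+1}n^{-3/2}J^{-1/2},\qquad|\hat u_{\nu,n}(\omega)|\lesssim\frac L{n|\omega-nR|}\quad\text{if }|\omega-nR|\ge2nJL .$$
Fix a smooth $\beta:\IR\to[0,1]$ which equals $1$ on $[-2,2]$ and is supported in $(-3,3)$. Let $N=\lfloor J/L^3\rfloor$ and
$$\Gamma_{\nu,n}(\omega)=e^{in\alpha}\beta\Bigl(\frac{\omega-nR}{nJL}\Bigr)\hat u_{\nu,n}(\omega),\qquad\Gamma_\nu=\sum_{n=1}^N\Gamma_{\nu,n}.$$
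The summands have disjoint supports in $(0,2X/L^3)$, and
\begin{equation}\label{e4}
|\Gamma_{\nu,n}^{(k)}|\lesssim L^{k+1}n^{-3/2}J^{-1/2},\qquad\|\Gamma_{\nu,n}\|^2\lesssim Ln^{-2}.
\end{equation}
Let $\check\Gamma_\nu$ denote the inverse Fourier transform. By the orthogonality of the $e^{in\alpha}$, the mean over $\alpha$ of $\|g_\nu(X+\cdot)-\check\Gamma_\nu\|^2$ is
$$\lessapprox\sum_{n\le N}n^{-3}J^{-1}+\sum_{n>N}n^{-2}\lessapprox1/J .$$
We fix $\alpha$ so that $g_\nu(X+\cdot)-\check\Gamma_\nu$ is small for both values of $\nu$.

\medskip\noindent\emph{Step 3. Two integral operators.} For $\nu=0,1$ put
$$\Omega_\nu(s,\xi)=\sqrt{s^2+\nu\xi^2/4},\qquad\Psi_\nu(s,\xi)=\int_0^\xi\Omega_\nu(s,u)\,du,\qquad\gamma_\nu=(s/\Omega_\nu)^{1/2},$$
$$P_\nu H(s)=\frac1{\sqrt{2\pi}}\int\gamma_\nu(s,\xi)e^{i\Psi_\nu(s,\xi)}H(\xi)\,d\xi .$$
Thus $P_0$ is the inverse Fourier transform. Let $Z$ be multiplication by $e^{i\xi^2/4}$, and let $H^*(\xi)=\overline{H(-\xi)}$. Since $\gamma_\nu$ is even and $\Psi_\nu$ is odd in $\xi$,
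\begin{equation}\label{e5}
P_\nu H^*=\overline{P_\nu H},\qquad(ZH)^*=Z^{-1}H^* .
\end{equation}

Put $S_0=[X/5,5X]$ and $S_1=[X/3,3X]$. Let $\kappa_0,\kappa_1$ be fixed smooth functions of $q/X$ with values in $[0,1]$. We take $\kappa_0$ supported in $S_0$ and equal to $1$ on $[X/4,4X]$, and $\kappa_1$ supported in $[2X/5,2X]$ and equal to $1$ on $[X/2,3X/2]$. We claim that, for $H$ supported in $|\xi|\le X/100$,
\begin{align}
\|T(\kappa_0P_0H)-P_1Z^{-1}H\|_{L^2(S_1)}&\lesssim\|H\|/X,\label{e6}\\
\|\cM(\kappa_1P_0H)\|_{L^2(\IR\setminus[X^2/9,\,9X^2])}&\lesssim\|H\|/X.\label{e7}
\end{align}

For \eqref{e6}, note that the phase $\phi_s(q)+q\xi$ has the single critical point $q_*=\Omega_1-\xi/2$, and that $\kappa_0(q_*)=1$ for $s\in S_1$. The second derivative at $q_*$ is $2\Omega_1/q_*$. The critical value vanishes for $\xi=0$ and has $\xi$-derivative $q_*$, so it equals $\Psi_1-\xi^2/4$. After dividing $q,s,\xi$ by $X$ we have a fixed smooth phase with the large parameter $X^2$. The stationary phase formula \cite[Theorem 7.7.5]{Hor} gives, uniformly,
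$$\frac{e^{-i\pi/4}}{\sqrt\pi}\int\kappa_0(q)\Bigl(\frac sq\Bigr)^{1/2}e^{i\phi_s(q)+iq\xi}dq=\gamma_1e^{i\Psi_1-i\xi^2/4}+O(X^{-2}).$$
The error kernel has Hilbert--Schmidt norm $O(1/X)$, which proves \eqref{e6}.

In \eqref{e7} the derivative $q+\xi-t/q$ of the phase has modulus $\gtrsim X+|t|/X$. Two integrations by parts bound the kernel by $O(X^{1/2}(X^2+|t|)^{-2})$, which suffices.

Since $T$ is a contraction, \eqref{e6} also shows that, for such $H$,
\begin{equation}\label{e8}
\|P_\mu H\|_{L^2(S_\mu)}\lesssim\|H\|\qquad(\mu=0,1).
\end{equation}

\medskip\noindent\emph{Step 4. The correction.} Let $\omega_\nu(\xi)=\partial_s\Psi_\nu(X,\xi)$, so that $\omega_\nu(0)=0$ and $\omega_\nu'=\gamma_\nu(X,\xi)^2$. For $n\le N$ put
$$G_{\nu,n}(\xi)=\gamma_\nu(X,\xi)e^{-i\Psi_\nu(X,\xi)}\Gamma_{\nu,n}(\omega_\nu(\xi)),\qquad G_\nu=\sum_{n\le N}G_{\nu,n}.$$
Then $\|G_{\nu,n}\|=\|\Gamma_{\nu,n}\|$. The function $G_{\nu,n}$ is supported in an interval $\Xi_{\nu,n}$ of length $O(nJL)$ around $\xi_{\nu,n}=\omega_\nu^{-1}(nR)\asymp nR$. For fixed $\nu$ these intervals are disjoint, and $\xi\lesssim X/L^3$ on them.

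With $N_n=\lfloor N/n\rfloor$, define
$$K_\nu=\sum_{n\le N}\sum_{l=0}^{N_n-1}\Bigl(1-\frac l{N_n}\Bigr)Z^{2l+1}G_{\nu,n},\qquad E_\nu=-\sum_{n\le N}\frac1{N_n}\sum_{l=1}^{N_n}Z^{2l}G_{\nu,n},$$
$$H=K_1-K_1^*+Z(K_0^*-K_0),\qquad\Theta_0=K_1-ZK_0,\qquad\Theta_1=ZK_1-K_0 .$$
Telescoping gives $Z^{-1}K_\nu=G_\nu+E_\nu+ZK_\nu$. By \eqref{e5} it follows that
$$H=(G_0+E_0)^*+\Theta_0-\Theta_0^*,\qquad Z^{-1}H=G_1+E_1+\Theta_1-\Theta_1^*,$$
and therefore
\begin{equation}\label{e9}
\begin{aligned}
P_0H&=\overline{P_0G_0}+\overline{P_0E_0}+2i\im P_0\Theta_0,\\
P_1Z^{-1}H&=P_1G_1+P_1E_1+2i\im P_1\Theta_1 .
\end{aligned}
\end{equation}
The triangle inequality and \eqref{e4} give $\|H\|\lessapprox J$. So the errors in \eqref{e6} and \eqref{e7} are small.

\medskip\noindent\emph{Step 5. The terms in \eqref{e9}.}

(a) \emph{$P_\nu E_\nu$ is small on $S_\nu$.} The function $|N_n^{-1}\sum_{l=1}^{N_n}e^{ily}|^2$ has mean $1/N_n$ over each period. Substituting $y=\xi^2/2$, we find that its integral over $\xi\in\Xi_{\nu,n}$ is $O(nJL/N_n)$. By \eqref{e4} and the disjointness of the supports,
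$$\|E_\nu\|^2\lessapprox\sum_{n\le N}\frac1{n^3J}\cdot\frac{nJ}{N_n}\lesssim\sum_{n\le N}\frac1{nN}\lessapprox\frac1J .$$
Now apply \eqref{e8}.

For the other terms, observe that if $s\in S_\mu$ and $0\le j\le2N_n$, then $P_\mu Z^jG_{\nu,n}(s)=\int_{\Xi_{\nu,n}}\cA e^{i\Phi}d\xi$, where
\begin{equation}\label{e10}
|\cA^{(k)}|\lesssim L^{k+1}n^{-3/2}J^{-1/2},\qquad\Phi'(\xi)=\Omega_\mu(s,\xi)-\Omega_\nu(X,\xi)+j\xi/2 .
\end{equation}
Here $\Phi''=j/2+O(L^{-3})$, and $\Phi^{(k)}=O(1)$ for $k\ge3$.

(b) \emph{$P_\nu G_\nu-g_\nu$ is small on $S_\nu$.} Take $j=0$, $\mu=\nu$ and $s=X+x$. Then $|\Phi'|\gtrsim|x|$, so by (N) the function $P_\nu G_\nu$ is negligible for $|x|\ge L^2$. For $|x|\le L^2$, the substitution $\omega=\omega_\nu(\xi)$ gives
$$P_\nu G_\nu(X+x)=\frac1{\sqrt{2\pi}}\int\Gamma_\nu(\omega)Y(x,\omega)e^{ix\omega}d\omega,$$
$$Y(x,\omega)=\frac{\gamma_\nu(X+x,\xi)}{\gamma_\nu(X,\xi)}\,e^{i(\Psi_\nu(X+x,\xi)-\Psi_\nu(X,\xi)-x\omega)} .$$
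We have $Y(0,\omega)=1$. Also $\partial_s\gamma_\nu=O(\xi^2/X^3)$ and $\partial_s^2\Psi_\nu=O(\xi^3/X^3)$, so $|\partial_xY|\lesssim L^2\omega/X$. Write $Y(x,\omega)-1=\int_0^x\partial_yY(y,\omega)\,dy$ and apply Plancherel's theorem for each fixed $y$. This yields
$$\|P_\nu G_\nu(X+\cdot)-\check\Gamma_\nu\|_{L^2(-L^2,L^2)}^2\lessapprox\frac{\|\omega\Gamma_\nu\|^2}{X^2}\lessapprox\frac{NR^2}{X^2}\le\frac1J .$$
The choice of $\alpha$ in Step 2 now proves (b).

(c) \emph{On $S_\mu$, the function $2\im P_\mu\Theta_\mu$ differs by a negligible amount from a real function $\theta_\mu$ which is supported in $[X/2,X-L]$ and satisfies $\int\theta_\mu^4\lessapprox1/J$.} The function $\Theta_\mu$ is a combination of the $Z^jG_{\nu,n}$, $1\le j\le2N_n$, with coefficients of modulus at most $1$. Fix $\nu$ and $n$, and put $\xi_n=\xi_{\nu,n}$ and $y_j=P_\mu Z^jG_{\nu,n}$. Since $jn\le2J/L^3$, on $\Xi_{\nu,n}$ we have
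$$\Phi'=s-X+j\xi_n/2+O(\xi_n^2/X+jnJL)=s-X+j\xi_n/2+O(\xi_n/L^2).$$
By (N), $y_j$ is negligible outside
$$I_j=\{s:\ |s-X+j\xi_n/2|\le\xi_n/8\}.$$
The intervals $I_j$ are disjoint and lie in $[X/2,X-L]$.

Next we bound $y_j(s)$ for $s\in I_j$. Let $\xi_*$ minimize $|\Phi'|$ on $\Xi_{\nu,n}$, and split $\cA$ by means of $\beta((\xi-\xi_*)/L^2)$. Since $\Phi''\asymp j$, we have $|\Phi'|\gtrsim jL^2$ on the outer part, which is therefore negligible by (N). On the inner part we use (V) and \eqref{e10}, and get
$$|y_j(s)|^2\lessapprox\frac1{n^3Jj}.$$
By \eqref{e4} and \eqref{e8}, $\int_{I_j}|y_j|^2\lessapprox n^{-2}$. Hence $\int_{I_j}|y_j|^4\lessapprox(n^5Jj)^{-1}$.

Define $\theta_\mu$ by replacing each $y_j$ with $\mathbf 1_{I_j}y_j$. We use disjointness in $j$ and the triangle inequality in $\nu$ and $n$ to obtain
$$\|\theta_\mu\|_{L^4}\lessapprox\sum_{n\le N}\Bigl(\sum_{j\le2N_n}\frac1{n^5Jj}\Bigr)^{1/4}\lessapprox J^{-1/4}.$$
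This proves (c).

\medskip\noindent\emph{Step 6. Conclusion.} Let $h=\kappa_0P_0H$ and $v=v_0+h$. By \eqref{e9} and Step 5, the functions $h-\overline{g_0}-i\theta_0$ and $h-\kappa_1P_0H$ are small. By \eqref{e7}, $\cM h$ is then small outside $[X^2/9,9X^2]$. By \eqref{e6}, \eqref{e9} and Step 5, $Th-g_1-i\theta_1$ is small on $S_1$, and hence on $(0,\infty)$. Together with \eqref{e2}, this shows that $\cM v$ is small on $t<0$ and that
$$v-(\rho_0+\overline{g_0}+i\theta_0),\qquad Tv-(\rho_1+g_1+i\theta_1)$$
are small.

Consider the two functions in brackets. Both vanish to the right of $I$. On $I$ both have modulus $1=\rho+O(L/X)$, by \eqref{e3} and because $\chi_0$ is real there. To the left of $I$ they equal $\rho+i\theta_\mu$, and
$$0\le|\rho+i\theta_\mu|-\rho\le\theta_\mu^2,$$
since $\rho\ge1/\sqrt2$ on the support of $\theta_\mu$. By (c), $\theta_\mu^2$ is small. Thus $|v|-\rho$ and $|Tv|-\rho$ are small, as required.
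\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $\lambda=r^{1/(2-p)}$, so that $1-\lambda\asymp1-r$ and $d=\lambda^2/(1-\lambda^2)$. By Lemma \ref{l1} it suffices to estimate $\Delta(\lambda)$.

For the upper bound we may assume that $\lambda$ is close to $1$. Let $\ell=\log(1/\lambda)$ and $X^2=2\pi/\ell$, and take $v$ from Lemma \ref{l3}. For $\xi\in\IR$ put $q=X\lambda^\xi$ and
$$u(\xi)=(2\ell q/X)^{1/2}e^{iq^2/2}v(q),\qquad W(\xi)=\sqrt{2\ell}\,\lambda^\xi\mathbf 1_{\xi\ge0},\qquad\tilde u(\theta)=\int u(\xi)e^{i\theta\xi}d\xi .$$
A change of variables gives $|\tilde u(\ell t)|=\sqrt{2X}\,|\cM v(t)|$. Lemma \ref{l3} becomes
$$\int(|u|-W)^2d\xi+\frac1{2\pi}\int(|\tilde u|-\mathbf 1_{[0,2\pi]})^2d\theta\le\eta^2:=2C_\eps X^{-4/3+\eps}.$$
Choose a unimodular function $V$ on $[0,2\pi]$ with $\tilde u=V|\tilde u|$ there, and let
$$b(\xi)=\frac1{2\pi}\int_0^{2\pi}V(\theta)e^{-i\xi\theta}d\theta .$$
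By Plancherel's theorem $\|b-u\|\le\eta$, and so $\||b|-W\|\le2\eta$. Hence there is $\tau\in[0,1)$ with
$$\sum_{k\in\IZ}\bigl(|b(k+\tau)|-W(k+\tau)\bigr)^2\le4\eta^2 .$$
The numbers $b(k+\tau)$ are the Fourier coefficients of the unimodular function $Ve^{-i\tau\theta}$. Also $W(k+\tau)$ vanishes for $k<0$ and equals $(1+O(1-\lambda))w_k$ for $k\ge0$. Taking $\zeta_k=e^{i\arg b(k+\tau)}$, we obtain $F\in\mathcal F_\lambda$ with
$$\||F|-1\|\le2\eta+O(1-\lambda).$$
Since $X^{-2}\asymp1-\lambda$, Lemma \ref{l2} gives $\Delta(\lambda)\le C(1-\lambda)^{2/3-\eps}$.

For the lower bound, let $f$ be extremal for $M_1(\lambda)$ and let $F$ be aligned with $f$. Write $\Delta=\Delta(\lambda)$ and $\delta=\sqrt\Delta/(1-\lambda)$. Then $\int|F|\ge1-\Delta$, so $e=|F|-1$ satisfies $\|e\|^2\le2\Delta$. Since $\|F'\|\lesssim1/(1-\lambda)$,
$$\sup|e|^2\le\|e\|^2+4\pi\|e\|\,\|F'\|\lesssim\delta .$$
If $\delta$ is less than a suitable absolute constant, then $1/2\le|F|\le3/2$ on the circle. The number of zeros of $F$ in $\ID$ is $n=\int zF'/F$, while $d=\sum kw_k^2=\int zF'\overline F$. Therefore
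$$|n-d|\le\int|F'|\,\frac{|1-|F|^2|}{|F|}\le5\|F'\|\,\|e\|\lesssim\delta .$$
For larger $\delta$ the inequality $\dist(d,\IZ)\lesssim\delta$ is trivial. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Multiply the upper bound in Theorem \ref{th1} by $U_p(r)\asymp(1-r)^{p/2-1}$.
\end{proof}

\section{Proofs of Theorem \ref{th2} and its corollary}\label{s3}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Arbitrary $p$.} Put $a=1/\sqrt2$ and $r_0=2^{p/2-1}=a^{2-p}$. The coefficients of $\varphi(z)=(a+z)/(1+az)=\sum b_kz^k$ satisfy $|b_k|=a^{k+1}$, so $M_p^\varphi(r_0)=U_p(r_0)$.

If the first assertion fails, then by Theorem \ref{thA} there are $r_n\downarrow r_0$ and $f_n\in\cB$ with $M_p^{f_n}(r_n)>A_p(r_n)$. After rotations, $f_n(0)\ge0$ and $f_n'(0)\ge0$. Any limit $f$ of a subsequence satisfies $M_p^f(r_0)=U_p(r_0)$. By Lemma \ref{l1}, $f(0)=a$ and $f'(0)=1-a^2$, so $f=\varphi$. For large $n$ we may thus write
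$$f_n(z)=\varphi_n(z\omega_n(z)),\qquad\varphi_n(z)=\frac{\alpha_n+z}{1+\alpha_nz},$$
where $\alpha_n\to a$, $\omega_n\in\cB$, $\omega_n(0)=1-t_n$ and $t_n\to0$. Here $t_n>0$, because $f_n$ is not an automorphism.

The functions $u_n=(1-\omega_n)/t_n$ have positive real part and $u_n(0)=1$. Along a subsequence they converge to a function $u$ with the same properties, and
$$\frac{f_n-\varphi_n}{t_n}=-\frac{(1-\alpha_n^2)zu_n}{(1+\alpha_nz)(1+\alpha_nz\omega_n)}\longrightarrow h(z)=-\frac{zu(z)}{2(1+az)^2}=\sum h_kz^k$$
locally uniformly in $\ID$. For $|x|,|y|\le1$ and $y\ne0$ we have
$$\bigl||x|^p-|y|^p\bigr|\le2(1+|y|^{p-1})|x-y| .$$
Since $r_n\to r_0<1$ and $r_n\alpha_n^{p-1}\to a<1$, Cauchy's estimates and dominated convergence give
$$\frac{M_p^{f_n}(r_n)-M_p^{\varphi_n}(r_n)}{t_n}\longrightarrow p\re\sum|b_k|^{p-2}r_0^kh_kb_k=pa^{p-2}\re\sum h_kb_k .$$
Integrating over a circle of radius between $a$ and $1$, we find that
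$$\sum h_kb_k=\frac1{2\pi i}\oint h(z)\varphi(1/z)\frac{dz}z=-u(-a).$$
The limit is therefore negative. So $M_p^{f_n}(r_n)<M_p^{\varphi_n}(r_n)\le A_p(r_n)$ for large $n$, a contradiction.

\medskip\noindent\emph{The case $p=1$.} Let $1/\sqrt2<r\le3/4$ and $\lambda=r$. Let $f$ be extremal and let $F$ be aligned with $f$. Put
$$\kappa=\langle f,F\rangle=\sqrt{1-r^2}\,M_1(r),\qquad\eta=\sqrt{1-\kappa^2},\qquad u=\sqrt{2(1-r^2)}\in[\sqrt{7/8},1).$$
Elementary calculus gives $A_1(r)=(3-2u)/r$. Since $M_1\ge A_1$,
$$r^2\eta^2\le(1-u)^2(1+2u-2u^2)\le(1-u)^2(2-u^2)=2r^2(1-u)^2 .$$
Thus
\begin{equation}\label{e11}
\eta\le\sqrt2(1-u)<0.0914,\qquad\kappa>0.9958,\qquad\eta/\kappa<0.0918 .
\end{equation}

We first locate the zeros of $f$. We have $\sup_{g\in\cB}|\langle g,F\rangle|=\kappa$. By duality \cite[Chapter 8]{Duren}, there is $h\in H^1$ with $h(0)=0$ and $\int|\overline F+h|=\kappa$. Since also $\int f(\overline F+h)=\kappa$,
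$$Q:=f(\overline F+h)=|\overline F+h|\quad\text{a.e. on the circle.}$$
For $m\ge0$ we have $|\hat Q(m)|=|\hat Q(-m)|=|\langle z^mf,F\rangle|\le r^m$, and $\hat Q(0)=\kappa$. So $Q$ is analytic in $r<|z|<1/r$ and is not identically zero. It follows that $|f|=1$ a.e. The functions $z^mf$ are then orthonormal, and Bessel's inequality gives $\sum_{m\ge1}|\hat Q(m)|^2\le\eta^2$.

For $x=0.95$, summing geometric series shows that
$$\sum_{m=1}^{14}(x^m+x^{-m})^2<68,\qquad\sum_{m\ge15}(3/4)^m(x^m+x^{-m})<0.16 .$$
Hence $|Q-\kappa|\le\eta\sqrt{68}+0.16<0.92$ on $0.95\le|z|\le1$. In $0.95\le|z|<1$, comparison of Laurent coefficients gives
$$Q(z)=f(z)\bigl(\overline{F(1/\bar z)}+h(z)\bigr).$$
So $f$ has no zeros there, and $1/f$ has bounded $L^1$ means as $|z|\to1$. The latter excludes a singular inner factor. Thus $f$ is a finite Blaschke product, with zeros $z_1,\dots,z_n$ in $|z|<0.95$.

It remains to show that $n\le1$. Let $\mathcal D=z\,d/dz$. We have $\langle(\mathcal D-n)f,f\rangle=0$ and $\langle(\mathcal D-d)F,F\rangle=0$, where $d=r^2/(1-r^2)\le9/7$. Therefore
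$$(n-d)\kappa=\langle f-\kappa F,(\mathcal D-d)F\rangle-\langle(\mathcal D-n)f,F-\kappa f\rangle .$$
Here $\|f-\kappa F\|=\|F-\kappa f\|=\eta$ and $\|(\mathcal D-d)F\|=r/(1-r^2)\le12/7$. On the circle, $\mathcal Df/f$ is the sum of the Poisson kernels at the points $z_j$. Hence $\|(\mathcal D-n)f\|\le\sum\tau(|z_j|)$, where $\tau(x)=x\sqrt{2/(1-x^2)}$. By \eqref{e11},
\begin{equation}\label{e12}
n\le\frac97+0.0918\Bigl(\frac{12}7+\sum_{j=1}^n\tau(|z_j|)\Bigr).
\end{equation}
Since $\tau(0.95)<4.31$, this forces $n\le2$.

Suppose that $n=2$. The function $f-\kappa F$ is orthogonal to $F$, so its constant term has modulus at most $\eta\sqrt{1-w_0^2}=\eta r$. Hence
$$|z_1z_2|=|a_0|\le w_0+\eta r\le\frac{3-u}{2\sqrt2}<0.73 .$$
The function $t\mapsto\tau(e^{-t})$ is decreasing and convex, so
$$\tau(|z_1|)+\tau(|z_2|)\le\tau(0.95)+\tau(73/95)<6.01 .$$
The right side of \eqref{e12} is then less than $1.995$, a contradiction. Thus $f$ is an automorphism or a constant, and $M_1(r)=A_1(r)$.
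\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $r\ge1/3$ the right side of the formula equals $A_1(r)$, so the first assertion follows from Theorem \ref{th2}. The Blaschke product
$$f(z)=\frac{1+2z+2z^2}{2+2z+z^2}=\frac12+\frac z2+\frac{z^2}4-\frac{z^3}2+\frac{3z^4}8-\cdots$$
satisfies $a_{k+4}=-a_k/4$ for $k\ge1$. Hence
$$M_1^f(r)=\frac12+\frac{4r+2r^2+4r^3+3r^4}{8-2r^4}.$$
At $r=6/7$ this exceeds $1.805$, whereas $A_1(6/7)<1.801$.
\end{proof}

\section{Concluding remarks}\label{s4}

By Corollary \ref{cor2}, the largest admissible value of $r_1^*$ lies in $[3/4,6/7)$. We do not know it exactly.

By Lemma \ref{l1}, the order of the relative error for every $p\in(0,2)$ is governed by the single function $\Delta$. Theorem \ref{th1} shows that the supremum of the exponents $\gamma$ for which $\Delta(\lambda)=O((1-\lambda)^\gamma)$ lies between $2/3$ and $2$. We have not been able to answer the following question.

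\begin{prob}
Is $\Delta(\lambda)=O((1-\lambda)^{1-\eps})$ for every $\eps>0$? Equivalently, does $U_p(r)-M_p(r)$ tend to $0$ as $r\to1^-$ for every $p\in(0,2)$?
\end{prob}

In our construction the exponent $2/3$ results from balancing two errors. Stopping the correction after $J$ steps costs about $1/J$. The correction itself has squared norm about $J$ on an interval of length $X$, so the quadratic terms $\theta_\mu^2$ cost about $J^2/X$. To go further along these lines, one would have to correct the quadratic terms as well.

\begin{thebibliography}{99}
\bibitem{AAP} Y. Abu Muhanna, R. M. Ali and S. Ponnusamy, \emph{On the Bohr inequality}, arXiv:1612.00597.
\bibitem{Bohr} H. Bohr, \emph{A theorem concerning power series}, Proc. London Math. Soc. (2) \textbf{13} (1914), 1--5.
\bibitem{Bom} E. Bombieri, \emph{Sopra un teorema di H. Bohr e G. Ricci sulle funzioni maggioranti delle serie di potenze}, Boll. Un. Mat. Ital. (3) \textbf{17} (1962), 276--282.
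\bibitem{BB} E. Bombieri and J. Bourgain, \emph{A remark on Bohr's inequality}, Int. Math. Res. Not. (2004), no. 80, 4307--4330.
\bibitem{BB2} E. Bombieri and J. Bourgain, \emph{On Kahane's ultraflat polynomials}, J. Eur. Math. Soc. \textbf{11} (2009), 627--703.
\bibitem{Brevig} O. F. Brevig, \emph{A bootstrap proof of Bohr's theorem}, arXiv:2609.26850.
\bibitem{DR} P. B. Djakov and M. S. Ramanujan, \emph{A remark on Bohr's theorem and its generalizations}, J. Anal. \textbf{8} (2000), 65--77.
\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{Ka} J.-P. Kahane, \emph{Sur les polyn\^omes \`a coefficients unimodulaires}, Bull. London Math. Soc. \textbf{12} (1980), 321--342.
\bibitem{KP} I. R. Kayumov and S. Ponnusamy, \emph{On a powered Bohr inequality}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 301--310.
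\bibitem{Kh} R. S. Khasyanov, \emph{Area functional and majorant series estimates in the class of bounded functions in the disk}, arXiv:2503.16313.
\bibitem{Ko} T. W. K\"orner, \emph{On a polynomial of Byrnes}, Bull. London Math. Soc. \textbf{12} (1980), 219--224.
\bibitem{New} D. J. Newman, \emph{An $L^1$ extremal problem for polynomials}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1287--1290.
\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
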